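\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Ergodic components of subtractive algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K55, 37A40}

\begin{document}

\begin{abstract}
A subtractive algorithm is a map of the cone of nondecreasing vectors in
$\R_+^{a+b}$ of the form
$$
x\longmapsto \operatorname{sort}\,(x[1],\ldots,x[a],\,x[a+1]-x[c],\ldots,x[a+b]-x[c]),
\qquad 1\le c\le a .
$$
The algorithms of Euclid, Brun and Selmer are examples. For all $a,b,c$ we prove
that the points whose orbits tend to the origin form, up to a null set, a finite
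union of open cones, on each of which the map is ergodic for Lebesgue measure. No
Markov partition is used. It follows that the limit of an orbit determines its
ergodic component up to finitely many choices. We also settle the remaining case
of Schweiger's ergodicity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $a,b\ge1$ and $1\le c\le a$, and put $d=a+b$. On the cone
$\Lambda_d=\{0\le x[1]\le\ldots\le x[d]\}$ consider the map
\begin{equation}\label{def}
T_{a,b,c}(x)=\operatorname{sort}\,(x[1],\ldots,x[a],\,x[a+1]-x[c],\ldots,x[d]-x[c]).
\end{equation}
This is the Brun algorithm if $b=1$ and $c=a$, the Selmer algorithm if $b=c=1$,
and the fully subtractive algorithm if $a=1$. Coordinates never increase, so every
orbit has a limit $x^\infty$. This paper addresses two questions. The first is
what remains of a conjecture of Schweiger on the case $c=a$. The second is to
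describe the invariant sets when $c<a$, where the branches of the map are no
longer onto.

On the first question: for $c=a$ and $b\ge2$, Schweiger \cite[Chapter 9]{sc}
conjectured that almost every orbit enters the cone
$$
D=\{x\in\Lambda_d: x[1]+\ldots+x[a+1]\le x[a+2]\},
$$
and that the projectivized map is ergodic on $D$. After work of Meester and
Nowicki \cite{mno} and of Kraaikamp and Meester \cite{km} on $a=1$, the first
assertion was proved by Fokkink, Kraaikamp and Nakada \cite{fkn} and by Miernowski
and Nogueira \cite{mn}. Both papers disprove the second assertion for $b\geq3$. It
holds for $a=1$, $b=2$ by \cite{mn} and by Bruin \cite{br}, who also found the
ergodic decomposition for $a=1$. The case $b=2$, $a\ge2$ is left open in
\cite{mn}, as is the ergodicity of the homogeneous Brun algorithm.

On the second question: for $c=1$ and $b\le a$, Bruin, Fokkink and Kraaikamp
\cite{bfk} found a Markov partition, and an ergodic absolutely continuous
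invariant measure for the projectivized map. Chaika and Nogueira \cite{cn} proved
that the homogeneous Selmer algorithm is ergodic. These arguments use the fact
that cylinders have only finitely many possible images. For general $a,b,c$ no
such property is known, and one has to exclude that the images become thinner and
thinner. For uniformly expanding piecewise affine maps this was done by Tsujii
\cite{ts}. The projectivization of \eqref{def} is neither affine nor expanding. It
can even have a segment of periodic points (Section \ref{other}).

Let $Z$ be the set of $x$ with $x^\infty=0$. We prove the following theorem.

\begin{thm}\label{main}
For all $a,b,c$, the set $Z$ agrees up to a null set with a union of finitely
many (possibly zero) disjoint open cones, each of which is invariant under
$T_{a,b,c}$ up to a null set. On each of these cones $T_{a,b,c}$ is ergodic with
respect to Lebesgue measure.
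\end{thm}

The theorem concerns the homogeneous map, which is dissipative, and so it includes
the corresponding statement for the projectivized map. It also describes the
invariant sets outside $Z$.

\begin{cor}\label{decomp}
For all $a,b,c$ there is an invariant measurable function $\kappa$ on $\Lambda_d$
with finitely many values such that every $T_{a,b,c}$-invariant measurable
function is almost everywhere a function of $(x^\infty,\kappa(x))$.
\end{cor}

For $c=a$ the function $\kappa$ is not needed, and this answers the first
question.

\begin{cor}\label{schweiger}
Let $c=a$. Every invariant measurable function is almost everywhere a function of
$x^\infty$. In particular the homogeneous Brun algorithm is ergodic in every
dimension, and Schweiger's ergodicity conjecture is true for $b=2$ and every $a$.
\end{cor}

For $c<a$ we do not determine the number of cones in Theorem \ref{main}. It is
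positive if $b\le a+1-c$. Whether it is zero for all larger $b$ is the absorbing
set problem for these maps (compare \cite{mn,bfk}). We do not decide that problem.
Theorem \ref{main} does show that $Z$ is never a nowhere dense set of positive
measure, and so reduces it to a question about integer vectors
(Corollary \ref{absorb}).

The main step is to show that cylinders have large images. As in Kerckhoff
\cite{ker}, we use estimates on the conditional law of the current point that hold
for every past. We pass to a stationary limit and compare the information in the
digits with the Jacobian, in the manner of the entropy formula \cite{ls}. The
difficulty, as in \cite{ts}, is that a thin image may be cut by many hyperplanes
through a common subspace. We treat it by grading the integer linear forms
according to their size at the point. To compare different points of one ray we
vary the power of a unipotent matrix, a device used in \cite{cn}.

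Section 2 introduces an acceleration of \eqref{def} and its cylinders. Section 3
contains two lemmas on orbits near rational points. Theorem \ref{main} is proved
in Section 4 and its two corollaries in Section 5. Section 6 gives examples and
the criterion for absorption.

\section{Subtractive algorithms}

It is convenient not to sort. Let $X=(0,\infty)^d$, and call a vector
\emph{irrational} if its coordinates are independent over $\mathbb{Q}$. The
\emph{pivot} of an irrational $x\in X$ is its $c$-th smallest coordinate. Let $T$
subtract the pivot from the $b$ largest coordinates. The map \eqref{def} is the
quotient of $T$ by the permutations, so it suffices to prove Theorem \ref{main}
for $T$. Until the end of Section 4, $Z$ is the set of irrational $x\in X$ with
$x^\infty=0$.

We write $|\cdot|$ for the largest absolute value of an entry of a vector,
covector or matrix, and $\sigma(x)$ for the sum of the coordinates of $x$. A
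\emph{cone} is a set invariant under positive scalars.

\subsection{The limit of an orbit}

A step with pivot $p$ lowers $\sigma$ by $bp$. The pivot changes at this step
exactly when one of the reduced coordinates falls below $p$, that is, when $a+1$
coordinates are smaller than $2p$ before the step.

\begin{lem}\label{limit}
Let $x$ be irrational. At least $a+1$ coordinates of $x^\infty$ vanish, and
$x\in Z$ if and only if $\sigma(T^jx)\ge b|T^jx|$ for all $j\geq0$.
\end{lem}

\begin{proof}
The pivots are summable, so they tend to $0$ and change infinitely often. This
gives the first assertion. The function $\sigma-b|\cdot|$ does not increase along
orbits, because $|Tx|\ge|x|-p$. Its limit is $0$ if $x^\infty=0$, and is at most
$-|x^\infty|$ in any case.
\end{proof}

\subsection{The accelerated algorithm}

An \emph{epoch} is a maximal run of steps with the same pivot. Let $Gx$ be the
point reached at the end of the first epoch. If the pivot is $p=x[\pi]$, then
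$Gx=x-pm$, where $m\neq0$ is a nonnegative integer vector with $m[\pi]=0$.

The \emph{digit} $\alpha$ of $x$ consists of the integer parts of the numbers
$x[i]/p$ together with the order of their fractional parts. Its \emph{size}
$|\alpha|$ is the largest of these integer parts. The digit decides every
comparison made during the epoch, so it determines $\pi$ and $m$, and
$$
x=M(\alpha)\,Gx,\qquad M(\alpha)y=y+y[\pi]\,m,\qquad M(\alpha)\in SL(d,\Z).
$$
The points with a given digit are the irrational points of an open convex cone
defined by finitely many integer inequalities. There are $O(R^{d-2})$ digits of
size $R$, and therefore
\begin{equation}\label{kraft}
\sum_\alpha|\alpha|^{\frac12-d}<\infty .
\end{equation}

Put $y_t=G^tx$. Let $\alpha_t,p_t,\pi_t,m_t$ be the data of $y_t$, and let
$M_t=M(\alpha_0)\cdots M(\alpha_{t-1})$, so that $x=M_ty_t$. For $x\in Z$ the
following hold.
\begin{enumerate}
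\item[(G1)] $p_t\le|y_{t+1}|\le 2dp_t$. Hence
$|\alpha_t|/2d\le|y_t|/|y_{t+1}|\le2|\alpha_t|$.
\item[(G2)] $\sigma(y_t)\ge(1+\frac1{2d^2})\,\sigma(y_{t+1})$.
\item[(G3)] $|M_t|\le 2d\,|x|/|y_t|$.
\end{enumerate}
Indeed, let $y$ be the point before the last step of epoch $t$. Lemma \ref{limit}
gives $b|y|\le\sigma(y)\le2(a+1)p_t+(b-1)|y|$, which proves (G1). Then (G2) follows
from $\sigma(y_t)\ge\sigma(y_{t+1})+p_t$. Epoch $s$ changes only column $\pi_s$ of
the product. If $v$ is a column of $M_t$ last changed in epoch $s$, then
$p_s|v|\le|x|$ and $p_s\geq|y_t|/2d$. This proves (G3).

For irrational $x\notin Z$ the ratio $|y_{t+1}|/p_t$ tends to infinity. So by (G1)
membership of $Z$ can be read from the digits.

\begin{lem}\label{generate}
If $x,x'\in Z$ have the same digits, and their sizes are unbounded, then $x$ and
$x'$ are proportional.
\end{lem}

\begin{proof}
Take times $t$ along which $|\alpha_t|\to\infty$. Exchanging $x$ and $x'$ if
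necessary, we may assume $|y'_{t+1}|\le|y_{t+1}|$ along a subsequence. Let
$\varphi$ be a covector with $\varphi(x)=0$. The covector $\varphi M_{t+1}$
vanishes at $y_{t+1}$ and differs from $\varphi M_t$ only in entry $\pi_t$. By (G1)
this gives $|\varphi M_{t+1}|\le2d^2|\varphi M_t|$. Now (G3) shows that
$$
\varphi(x')=\varphi M_{t+1}y'_{t+1}=O(|y_{t+1}|/|y_t|)\to0 . \qedhere
$$
\end{proof}

\subsection{Cylinders}

Let $\lambda$ be Lebesgue measure and $d\mu=e^{-\sigma}d\lambda$, a probability
measure on $X$. Let $\F_t$ be generated by $\alpha_0,\ldots,\alpha_{t-1}$, and
$\F_\infty$ by all the digits. Up to a null set, the atom of $\F_t$ containing $x$
is an open convex cone $Q_t$. Put
$$
K_t=M_t^{-1}Q_t\subset X,\qquad q_t=\sigma\circ M_t .
$$
Given $\F_t$, the point $y_t$ has density $e^{-q_t}/\mu(Q_t)$ on $K_t$. We measure
the thickness of $K_t$ at $y_t$ by its Macbeath region and the dual norm,
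$$
B_t=\{v:y_t\pm v\in K_t\},\qquad w_t(\varphi)=\sup_{v\in B_t}|\varphi(v)| .
$$
Observe that $w_t(\varphi)\ge|\varphi(y_t)|$, that $|v[i]|<y_t[i]$ for $v\in B_t$,
and that $q_t<2q_t(y_t)=2\sigma(x)$ on $y_t+B_t$.

\begin{lem}\label{convex}
For every $\eta>0$ there is $C=C(\eta,d)$ such that, for every $t$, every atom of
$\F_t$ and every covector $\varphi\ne0$, with conditional probability at least
$1-\eta$,
$$
C^{-1}\le\lambda(B_t)/\mu(Q_t)\le C\quad\text{and}\quad
w_t(\varphi)\le C|\varphi(y_t)| .
$$
\end{lem}

\begin{proof}
Since $\mu(Q_t)=\int_{K_t}e^{-q_t}=d!\,\lambda(K_t\cap\{q_t<1\})$, this is a
statement about the pair $(K_t,q_t)$ which is invariant under linear changes of
variable. By John's theorem we may assume that $K_t\cap\{q_t<1\}$ contains a unit
ball and has diameter at most $2d$. Then the density of $y_t$ is bounded. The
variable $q_t(y_t)$ has a fixed Gamma law, so with high probability $y_t$ and $B_t$
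lie in a ball of fixed radius. Inside this ball, the $\epsilon$-neighbourhoods of
$\partial K_t$ and of $\ker\varphi$ have volume $O(\epsilon)$. If $y_t$ avoids
both, then $B_t$ contains a ball of radius $\epsilon$ and
$|\varphi(y_t)|\ge\epsilon|\varphi|$.
\end{proof}

\section{Orbits near rational points}

\subsection{Long epochs}

\begin{lem}\label{tube}
Let $O\subset X$ be a nonempty open cone with $\lambda(O\setminus Z)=0$. There are
an integer vector $z\in O$, a nonempty open set $U\subset\R^d$, an integer covector
$p$ which is positive on $U$ and vanishes at $z$, and an integer $R$, such that the
unipotent maps
$$
P_lu=u+l\,p(u)\,z
$$
have the following properties for all large integers $l$.
\begin{enumerate}
\item $P_lU\subset O$.
\item For irrational $u\in U$, some digit of $P_lu$ has size at least $l-R$.
\item There are $l\le l'<l''\le l+R$ such that the orbits of $P_{l'}u$ and
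$P_{l''}u$ meet for every irrational $u\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any integer $z\in O$ and any irrational $u_0$. For $s$ large and $u$ near
$u_0$, a comparison between two coordinates of $sz+u$ is decided by $z$, or by
$u_0$ in case of a tie. So $T$ acts on all these points by one matrix, and sends
them to points $sz'+u'$ with $z'$ a nonnegative integer vector. We repeat this. As
long as the pivot coordinate of $z'$ is nonzero, the integer $\sigma(z')$ drops.
Hence there are $j$, $A\in SL(d,\Z)$ and $\pi$ such that $T^j(sz+u)=sAz+Au$ has its
pivot at the index $\pi$, and $(Az)[\pi]=0$. Put $p(u)=(Au)[\pi]$.

Let $U$ be a bounded neighbourhood of $u_0$ on which all this holds, $p$ is bounded
away from $0$, and the numbers $(Au)[i]/p(u)$ have constant integer parts and a
constant order of fractional parts. Then (1) is clear. The digit of
$T^jP_lu=Au+l\,p(u)Az$ depends only on $l$. It has size at least $l-O(1)$, because
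$Az\neq0$, and the epoch of $P_lu$ containing step $j$ has a digit at least as
large. This gives (2). Finally,
$$
G(T^jP_lu)=Au+p(u)\,v_l
$$
with $v_l\in\Z^d$ independent of $u$. For almost every $u$ the point $P_lu$ is in
$Z$, so (G1) shows that $v_l$ takes finitely many values. This gives (3).
\end{proof}

\subsection{Closed sets of indices}

\begin{defn}
A nonempty set $\Gamma\subset\{1,\ldots,d\}$ is \emph{closed in epoch $t$} if
either $\pi_t\in\Gamma$ or $m_t$ vanishes on $\Gamma$.
\end{defn}

Thus the coordinates in a closed set are only reduced by one another.

\begin{lem}\label{two}
For every $H\geq1$ there are $\epsilon\in(0,\frac14)$ and $n_0$ with the following
property. Let $\Gamma,\Gamma'$ be disjoint and nonempty. Let $x\in Z$ have all
coordinates in $[\frac14,H]$, and those indexed by $\Gamma$ within $\epsilon$ of
integers. Then $\Gamma$ and $\Gamma'$ are not both closed in each of the first
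$n_0$ epochs.
\end{lem}

\begin{proof}
By (G2) we can choose $n_0=n_0(H)$ so that $|y_{n_0}|<\frac12$. Take $\epsilon$
with $\epsilon'=(2H+1)^{n_0}\epsilon<1/8d^2$, and suppose that both sets are closed
in these epochs. The coordinates of $x$ in $\Gamma$ exceed $\frac12$, and an epoch
does not change its own pivot. So some coordinate in $\Gamma$ remains at least
$\frac12$ until a pivot smaller than $\frac12$ reduces a coordinate in $\Gamma$.
This must happen. Let $s<n_0$ be the first epoch in which it does.

Before epoch $s$, the multipliers $m_t[i]$ with $i\in\Gamma$ are at most $2H$. So
the coordinates of $y_s$ in $\Gamma$ are within $\epsilon'$ of integers. As
$\pi_s\in\Gamma$, we get $p_s\le\epsilon'$ and $|y_{s+1}|\le2d\epsilon'<1/4d$.

On the other hand $|y_s|\ge\frac12$, so all earlier pivots are at least $1/4d$ by
(G1). Hence $y_s$ has a coordinate in $\Gamma'$ which is at least $1/4d$: the pivot
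of the last epoch that changed a coordinate in $\Gamma'$, or any coordinate in
$\Gamma'$ if there was no such epoch. Since $\pi_s\notin\Gamma'$, this coordinate
is unchanged in $y_{s+1}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 2. A set $E$ is \emph{invariant} if $T^{-1}E=E$.
Images and preimages of null sets are null, so a set that is invariant up to a null
set agrees with an invariant set up to a null set. Theorem \ref{main} rests on two
propositions.

\begin{prop}\label{large}
Let $E_1,E_2,\ldots\subset Z$ be measurable cones of positive measure. After
passing to a subsequence, there are an open ball $\Omega$ with closure in $X$,
times $t_j$ and matrices $M^{(j)}\in SL(d,\Z)$ with nonnegative entries such that
$G^{t_j}(M^{(j)}y)=y$ for all irrational $y\in\Omega$, and
$$
\lambda(\{y\in\Omega:M^{(j)}y\notin E_j\})\to0 .
$$
\end{prop}

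In words, each $E_j$ nearly fills a piece of a cylinder whose image has a definite
size. The sets $E_j$ are allowed to coincide.

\begin{prop}\label{cones}
Every invariant measurable subset of $Z$ agrees with a cone up to a null set.
\end{prop}

In words, the homogeneous map has no more invariant sets in $Z$ than the
projectivized one.

\subsection{A stationary limit}

Let $E_j$ be as in Proposition \ref{large}. We assume for now that each $E_j$
belongs to $\F_\infty$ up to a null set. This assumption is removed at the end of
Subsection \ref{pf large}.

Let $\mu_j=\mu(\,\cdot\mid E_j)$, and for $x\in E_j$ put
$$
\delta_t=d\log\frac{|y_t|}{|y_{t+1}|}-\log\frac{\mu_j(Q_t)}{\mu_j(Q_{t+1})} .
$$
We need two estimates. Define $J_t$ by
$e^{J_t}=|\alpha_t|^{\frac12-d}\mu_j(Q_t)/\mu_j(Q_{t+1})$. The $\mu_j$-expectation
of $e^{J_t}$ is at most the sum \eqref{kraft}, and (G1) gives
\begin{equation}\label{below}
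\delta_t\ge\tfrac12\log|\alpha_t|-J_t-d\log 2d .
\end{equation}
In the other direction,
\begin{equation}\label{above}
\sum_{t<n}\delta_t\le d\log|x|+\log\frac{\mu(Q_n)}{|y_n|^d}-\log\mu(E_j).
\end{equation}
The conditional density of $y_n$ is at most $1/\mu(Q_n)$, so
$\mu(|y_n|^d\le\eta\mu(Q_n))\le\eta$ for all $\eta>0$. Hence for fixed $j$ the
$\mu_j$-expectation of \eqref{above} is bounded above uniformly in $n$.

Choose $x_j$ with law $\mu_j$ and, independently, $t_j$ uniformly in
$\{0,\ldots,n_j-1\}$. By the last remark and martingale convergence, we can take
$n_j\ge j$ so large that $\mathbb{E}\,\delta_{t_j}\le1/j$ and
$\mu(E_j\mid\F_{t_j})\to1$ in probability.

\emph{From now on the subscript $s$ refers to time $t_j+s$ on the orbit of $x_j$,
and limits are taken as $j\to\infty$ unless $\tau$ is said to vary.} Let $Y_s$ be
the following countable list, in which $\ell,\ell',\ell_k$ run over the nonzero
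integer covectors:
\begin{enumerate}
\item the digit $\alpha_s$, and the real numbers $\delta_s$, $q_s(y_s)$ and
$\mu(E_j\mid\F_s)$;
\item the ratio $\lambda(B_s)/\mu(Q_s)\in(0,\infty)$;
\item the ratios $\ell(y_s)/\ell'(y_s)\in\R\cup\{\infty\}$;
\item the numbers $w_s(\sum_kr_k\ell_k/\ell_k(y_s))$, for all finite sums with
rational $r_k$.
\end{enumerate}
Each entry is tight. For $\alpha_s$ and $\delta_s$ this follows from \eqref{below}
and $\mathbb{E}\,\delta_0\le1/j$. The law of $q_s(y_s)=\sigma(x_j)$ is fixed,
because $E_j$ is a cone. For (2) and (4) we use Lemma \ref{convex} and the
inequality $\mu_j(\,\cdot\mid\F_s)\le\mu(\,\cdot\mid\F_s)/\mu(E_j\mid\F_s)$.

Pass to a subsequence along which $(Y_s)_{s\ge0}$ converges in law. By Skorokhod's
theorem we may realize the pairs $(x_j,t_j)$ on one probability space so that the
convergence is almost sure. Limits are marked by a bar. The process $(\bar Y_s)$ is
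stationary, since $n_j\to\infty$. By \eqref{below} the negative parts of $\delta_0$
are uniformly integrable. So $\bar\delta_0$ is integrable and
\begin{equation}\label{mean}
\mathbb{E}\,\bar\delta_0\le0 .
\end{equation}

Let $\bar y=\lim y_0/|y_0|$, and put
$$
\bar M_\tau=M(\bar\alpha_0)\cdots M(\bar\alpha_{\tau-1}),\quad
\bar y_\tau=\bar M_\tau^{-1}\bar y,\quad L_\tau=1/|\bar y_\tau|,\quad
\Delta_\tau=\sum_{s<\tau}\bar\delta_s .
$$
Properties (G1)--(G3) pass to the sequence $\bar y_\tau$. In particular
$L_\tau\to\infty$ as $\tau\to\infty$. At this stage $\bar y$ may satisfy integer
relations.

\subsection{The volume estimate}

Call a real covector $\varphi\neq0$ \emph{thin} if $w_0(\varphi)/|y_0|\to0$. A thin
covector vanishes at $\bar y$. Let $\mathcal{R}$ be the real span of the integer
covectors that vanish at $\bar y$. Call a nonzero covector \emph{admissible} if it
is integral, or if it is thin and does not belong to $\mathcal{R}$.

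\begin{lem}\label{volume}
There is a finite measurable function $C$ such that, almost surely, for all $\tau$,
\begin{equation}\label{v1}
e^{-\Delta_\tau}\le C(\bar Y_0)\,C(\bar Y_\tau).
\end{equation}
Moreover, for every admissible $\psi$ there is $C_\psi<\infty$ such that for all
$\tau$,
\begin{equation}\label{v2}
e^{-\Delta_\tau}\le C_\psi\,C(\bar Y_0)\,C(\bar Y_\tau)\,|\psi\bar M_\tau|/L_\tau .
\end{equation}
\end{lem}

\begin{proof}
In this proof $\lesssim$ and $\asymp$ allow factors of the form
$C(\bar Y_0)C(\bar Y_\tau)$. Fix $\tau$ and write $L=L_\tau$. For large $j$ the
first $\tau$ digits equal their limits. We use $\bar M_\tau$ to write the objects of
time $\tau$ in the coordinates of time $0$. This preserves volume and integrality,
and both $y_0$ and $y_\tau$ become one point $y$.

\smallskip
\emph{Three bases.} For nonzero integer covectors write $\ell\preceq\ell'$ if
$\ell(y)/\ell'(y)$ has a finite limit. This is a total preorder, and we call its
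classes \emph{levels}. The sets $\{\ell:\ell\preceq\ell'\}\cup\{0\}$ are the integer
points of a flag of rational subspaces. The largest proper subspace of this flag is
$\mathcal{R}$, which may be $0$. By a fixed measurable rule applied to $\bar Y_0$,
choose independent integer covectors $\beta_1\succeq\ldots\succeq\beta_d$ such that
each subspace of the flag is spanned by some of them. The same rule applied to
$\bar Y_\tau$ gives $\beta'_1,\ldots,\beta_d'$. The flag is the same, so $\beta_k$
and $\beta'_k$ have the same level. Put
$$
e_k=\frac{\beta_k}{\beta_k(y)},\qquad e'_k=\frac{\beta'_k}{\beta'_k(y)},\qquad
f_k=\frac{L\,\beta'_k}{\beta_k(y)} .
$$
These bases depend on $j$, but the transition matrices between them converge to
invertible matrices. We therefore regard them as three bases of one limit space
$V$. For each nonzero integer $\ell$, the coordinates of $\ell/\ell(y)$ converge.
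The norms $w_0,w_\tau$ converge, uniformly on bounded sets of coordinates, to
seminorms $\bar w_0,\bar w_\tau$ on $V$. Evaluation at $y$ converges to a linear
form $\operatorname{ev}$ on $V$ with
$\operatorname{ev}(e_k)=\operatorname{ev}(e'_k)=1$.

In $V$ write $e_i=\sum_kA_{ik}f_k$ and $f_k=\theta_ke'_k$. If
$\beta_i=\sum_kg_{ik}\beta'_k$, then $|g|\lesssim L$ by (G3), $|\det g|\asymp1$, and
$g_{ik}=0$ unless $\beta_k\preceq\beta_i$. Since
$A_{ik}=L^{-1}\lim g_{ik}\beta_k(y)/\beta_i(y)$, we obtain
\begin{equation}\label{A}
|A|\lesssim1,\qquad|\det A|\asymp L^{-d},
\end{equation}
and $A_{ik}=0$ unless $\beta_i$ and $\beta_k$ have the same level. Applying
$\operatorname{ev}$ gives $1=\sum_kA_{ik}\theta_k$. Within a level the numbers
$|\theta_k|=L\lim|\beta'_k(y)/\beta_k(y)|$ are comparable. Hence
\begin{equation}\label{theta}
|\theta_k|\gtrsim1\quad\text{for every }k .
\end{equation}
Put $\Theta=\max_k|\theta_k|$, and let $\|\cdot\|$ be the Euclidean norm on $V$ in
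which $(f_k)$ is orthonormal.

\smallskip
\emph{The loss of volume.} The digits $\bar\alpha_0,\ldots,\bar\alpha_{\tau-1}$
determine a finite set $\mathcal{L}$ of integer covectors such that
$$
B_\tau=B_0\cap\{v:|\ell(v)|<|\ell(y)|\text{ for all }\ell\in\mathcal{L}\}.
$$
So the polar body $B_\tau^\circ$, which is the unit ball of $w_\tau$, is the convex
hull of $B_0^\circ$ and the points $\pm\ell/\ell(y)$, $\ell\in\mathcal{L}$. The
$w_0$-norms of these points are bounded in $j$. Thus $\bar w_0$ and $\bar w_\tau$
have the same kernel $N$.

Let $W$ be a complement of $N$ in $V$, and let $W_j$ be the space of covectors with
the same coordinates in the basis $(e_k)$. The $w_0$-distance from each
$\ell/\ell(y)$ to $W_j$ tends to $0$. So for large $j$ the bodies $B_0^\circ$ and
$B_\tau^\circ$ have the same image modulo $W_j$.

We use two facts about a symmetric convex body, both valid up to factors depending
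only on $d$. Its volume is the volume of a central section times the volume of its
image modulo that section \cite{rs}. By John's theorem, its volume is also the
reciprocal of the volume of its polar. They show that, up to such factors,
$\lambda(B_0)/\lambda(B_\tau)$ is asymptotically $v_\tau/v_0$. Here $v_s$ is the
volume of the unit ball of $\bar w_s$ in $V/N$, computed with the quotient of
$\|\cdot\|$. Using entry (2) of $Y_s$, and $\mu(E_j\mid\F_s)\to1$, we get
\begin{equation}\label{ratio}
e^{-\Delta_\tau}=L^{-d}\lim\frac{\mu(Q_0)}{\mu(Q_\tau)}\asymp L^{-d}\,\frac{v_\tau}{v_0}.
\end{equation}

If $(e_k)$ is declared orthonormal, the unit ball of $\bar w_0$ in $V/N$ has volume
$\asymp1$. Passing to $\|\cdot\|$ multiplies volumes in $V$ by $|\det A|$, and
volumes in $N$ by a factor which we call $J_N$, with $J_N=1$ if $N=0$. By
\eqref{A}, $v_0\asymp L^{-d}/J_N$ and $J_N\lesssim1$.

If $(e'_k)$ is declared orthonormal, the unit ball of $\bar w_\tau$ in $V/N$ has
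diameter $\lesssim1$. By \eqref{theta} this remains true for $\|\cdot\|$. Also
$\bar w_\tau(f_k)\ge|\operatorname{ev}(f_k)|=|\theta_k|$, so this ball has width at
most $2/\Theta$ in some direction. Hence $v_\tau\lesssim1/\Theta$, and
\eqref{ratio} becomes
\begin{equation}\label{key}
e^{-\Delta_\tau}\lesssim J_N/\Theta .
\end{equation}
This proves \eqref{v1}.

\smallskip
\emph{Admissible covectors.} Expand $\psi$ in the basis $(\beta_k)$, and let $i$ be
the least index with a nonzero coefficient. Then $\psi/\beta_i(y)$ converges to a
nonzero $\zeta\in V$, whose coordinates in the basis $(e_k)$ do not depend on
$\tau$. The coefficients of $\psi$ in the basis $(\beta'_k)$ are
$\lesssim|\psi\bar M_\tau|$, and they vanish unless $\beta_k\preceq\beta_i$.
Therefore
$$
\|\zeta\|\lesssim|\psi\bar M_\tau|/L .
$$
If $\psi$ is integral, it has the level of $\beta_i$. So $\operatorname{ev}(\zeta)$
is a nonzero number independent of $\tau$, and
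$|\operatorname{ev}(\zeta)|\le\sqrt d\,\Theta\|\zeta\|$ gives
$1/\Theta\le C_\psi\|\zeta\|$. If $\psi$ is thin and not in $\mathcal{R}$, then
$\beta_i(\bar y)\ne0$, and so $\zeta\in N$. In that case \eqref{A} gives
$J_N\lesssim C_\psi\|\zeta\|$. In both cases \eqref{key} implies \eqref{v2}.
\end{proof}

Call a nonempty set $\Gamma$ of indices \emph{contracting} if every covector
$\varphi$ supported on $\Gamma$ with $\varphi(\bar y)=0$ satisfies
$|\varphi\bar M_\tau|/L_\tau\to0$ as $\tau\to\infty$.

\begin{lem}\label{thick}
Almost surely, for every contracting $\Gamma$ there is $\eta>0$ such that, for
large $j$, the projection of $B_0$ to $\R^\Gamma$ contains
$\{v:|v|\le2\eta|y_0|\}$.
\end{lem}

\begin{proof}
By Poincar\'e recurrence, $C(\bar Y_\tau)$ is almost surely bounded along a
subsequence. So \eqref{v1} and the ergodic theorem show that $\bar\delta_0$ has
nonnegative mean on almost every ergodic component of the process. By \eqref{mean}
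these means are zero.

Atkinson's theorem \cite{at} states that if an integrable function on an ergodic
probability preserving system has mean zero, then almost every point of a given
set returns to that set infinitely often with Birkhoff sum in $[-1,1]$. We apply it
to the sets $\{C(\bar Y_0)\le n\}$. Almost surely, $\Delta_\tau$ and
$C(\bar Y_\tau)$ are then bounded along a common subsequence. By \eqref{v2}, no
admissible $\psi$ satisfies $|\psi\bar M_\tau|/L_\tau\to0$.

Suppose that a thin $\varphi$ is supported on a contracting set $\Gamma$. If
$\varphi\notin\mathcal{R}$, then $\varphi$ is admissible, a contradiction. If
$\varphi\in\mathcal{R}$, then the covectors in $\mathcal{R}$ supported on $\Gamma$
form a nonzero rational subspace. A nonzero integer covector in it gives the same
contradiction. So the seminorm $\lim w_0/|y_0|$, which exists by entries (3) and
(4) of $Y_0$, is a norm on the covectors supported on $\Gamma$. The lemma follows
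by duality.
\end{proof}

\subsection{Proof of Proposition \ref{large}}\label{pf large}

Draw an arrow $i\to\bar\pi_s$ whenever $\bar m_s[i]>0$ for some $s\geq0$. A
nonempty set of indices is closed in every epoch of the limit exactly when no arrow
leaves it, and we then call it \emph{closed}. By Poincar\'e recurrence, almost
surely every initial block of $(\bar\alpha_s)$ occurs infinitely often. In
particular every arrow is drawn infinitely often. The following three claims hold
almost surely.

\begin{claim}\label{c1}
An arrow starts at every index. Consequently $\bar y\in X$, and every index in a
minimal closed set is the pivot of some epoch.
\end{claim}

\begin{proof}
If no arrow starts at $i$, then $\bar y_\tau[i]$ is constant in $\tau$, hence zero.
The $i$-th row of $\bar M_\tau$ is also constant, so $\{i\}$ is contracting. But
$|v[i]|<y_0[i]=o(|y_0|)$ on $B_0$, contrary to Lemma \ref{thick}.

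If $\bar m_s[i]>0$, then $\bar y[i]$ is at least the pivot of $\bar y_s$, which is
positive by (G1). A minimal closed set is strongly connected and contains an arrow,
so each of its indices is the end of an arrow.
\end{proof}

\begin{claim}\label{c2}
A closed set $\Gamma$ that contains only one minimal closed set is contracting.
\end{claim}

\begin{proof}
Let $k$ belong to the minimal set. It can be reached along arrows from every
$i\in\Gamma$. So there is an initial block of digits whose last pivot is $k$ and
whose matrix $M$ has $M[i,k]\ge1$ for all $i\in\Gamma$. At each occurrence of this
block, the points $y=My'$ at its two ends satisfy $y'[k]\ge\rho|y|$ by (G1), where
$\rho>0$ depends only on the block.

Put $|\varphi|_y=\sum_i|\varphi[i]|\,y[i]$. Let $\varphi$ be supported on $\Gamma$
with $\varphi(y)=0$. Then for every index $h$,
$$
(\varphi M)[h]\,y'[h]=\sum_{i\in\Gamma}\varphi[i]\,
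\bigl(M[i,h]\,y'[h]-\rho\,y[i]\,1_{h=k}\bigr).
$$
The brackets are nonnegative, and their sum over $h$ is $(1-\rho)y[i]$. Hence
$|\varphi M|_{y'}\le(1-\rho)|\varphi|_y$.

Now let $\varphi$ be supported on $\Gamma$ with $\varphi(\bar y)=0$. As $\Gamma$ is
closed, every $\varphi\bar M_\tau$ is supported on $\Gamma$. The numbers
$\epsilon_\tau=|\varphi\bar M_\tau|_{\bar y_\tau}$ do not increase, because the
matrices are nonnegative, and so they tend to $0$. If entry $i$ of
$\varphi\bar M_\tau$ was last changed in epoch $s$, then by (G1) its absolute value
is at most $2d\,\epsilon_{s+1}L_{s+1}$. Since $L_\tau$ is nondecreasing and tends
to infinity, this bound is $o(L_\tau)$ uniformly in $s<\tau$. Entries that never
change are also $o(L_\tau)$.
\end{proof}

\begin{claim}\label{c3}
There is only one minimal closed set.
\end{claim}

\begin{proof}
Otherwise there are fixed disjoint sets $\Gamma,\Gamma'$ which are both minimal
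closed with positive probability. On that event $\Gamma$ is contracting, by Claim
\ref{c2}. By Lemma \ref{thick} and Claim \ref{c1} there are $\eta\in(0,1)$ and
$\gamma>0$ such that the following has probability at least $\gamma$ for $s=0$:
both sets are closed, and for all large $j$,
\begin{equation}\label{good}
\begin{gathered}
\text{the projection of $B_s$ to $\R^\Gamma$ contains }\{|v|\le2\eta|y_s|\},\\
\min_iy_s[i]\ge\eta|y_s|,\qquad\lambda(B_s)\ge\eta\,\mu(Q_s),\qquad
q_s(y_s)\le1/\eta .
\end{gathered}
\end{equation}
We can ensure \eqref{good} by strict inequalities on $\bar Y_s$. The event that
both sets are closed is shift invariant up to a null set. So by stationarity the
same $\eta$ and $\gamma$ serve for every $s$.

Take $\epsilon$ and $n_0$ from Lemma \ref{two} with $H=2/\eta$. Consider an atom of
$\F_s$ for which some point $y\in K_s$, with Macbeath region $B$, satisfies
\eqref{good}. Choose $v\in\frac12B$ such that the coordinates of $y+v$ in $\Gamma$
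belong to $\eta|y|\,\Z$. The set $y+v+\epsilon\eta B$ lies in $y+B$, so its
conditional $\mu$-probability is at least
$$
\gamma'=(\epsilon\eta)^d\,\eta\,e^{-2/\eta}.
$$
Its conditional $\mu_j$-probability is at least $\gamma'-(1-\mu(E_j\mid\F_s))$.
After division by $\eta|y|$, its points in $Z$ satisfy the hypotheses of Lemma
\ref{two}.

Now let $j\to\infty$. With probability at least $\gamma\gamma'$, the first epoch of
the limit in which $\Gamma$ or $\Gamma'$ fails to be closed lies in $[s,s+n_0)$.
This cannot hold for all $s$.
\end{proof}

By Claims \ref{c2} and \ref{c3}, the set of all indices is almost surely
contracting. Fix an outcome for which this holds, together with Lemma \ref{thick}
and the convergence of $Y_0$. Let $\Omega=\{y:|y-\bar y|<\eta\}$, and let $M^{(j)}$
be the product of the matrices of the first $t_j$ digits of $x_j$. For large $j$,
$$
|y_0|\,\Omega\subset y_0+B_0\subset K_0 .
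$$
On this set the conditional density is at least $e^{-2q_0(y_0)}/\mu(Q_0)$. Here
$q_0(y_0)$ is bounded and $\mu(Q_0)=O(\lambda(B_0))=O(|y_0|^d)$. Since
$\mu(E_j\mid\F_0)\to1$ and $E_j$ is a cone, the conclusion of the proposition
follows.

It remains to show that every measurable cone in $Z$ belongs to $\F_\infty$ up to a
null set. Let $E$ be the set of $x\in Z$ all of whose digits have size at most $n$.
This cone belongs to $\F_\infty$, and $GE\subset E$. If it had positive measure,
the case just proved, with $E_j=E$, would show that $E$ contains almost all of a
nonempty open cone. That contradicts Lemma \ref{tube}(2). So almost every $x\in Z$
has digits of unbounded size. By Lemma \ref{generate}, the Borel map sending a ray
to its digits is injective on these rays. An injective Borel map sends Borel sets
to Borel sets, which gives the assertion. \qed

\subsection{Proof of Proposition \ref{cones}}

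Let $E\subset Z$ be invariant, and let $\chi$ be a continuous function of compact
support on $\R$. The function
$$
f(x)=\int1_E(e^sx)\chi(s)\,ds
$$
is invariant. Its profile $\phi_x(r)=f(rx/\sigma(x))$ is continuous in $r>0$ and
depends only on the ray of $x$. It suffices to show that $\phi_x$ is constant for
almost every $x\in Z$, since we may then let $\chi$ run through an approximate
identity.

Give the space of profiles the topology of locally uniform convergence. Let $\phi$
be in the support of the distribution of $\phi_x$, $x\in Z$. We show that $\phi$ is
constant. Apply Proposition \ref{large} to the cones
$$
E_j=\{x\in Z:|\phi_x-\phi|<1/j\text{ on }[1/j,j]\}.
$$
The cone $O$ over $\Omega$ lies in $Z$ up to a null set. Put
$r_j=1/|\sigma\circ M^{(j)}|$. Along a subsequence, $r_j\,\sigma\circ M^{(j)}$
converges to a covector $q$, which is positive on $X$. For irrational $y\in O$,
invariance gives
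$$
f(r_jy)=f(r_jM^{(j)}y)=\phi_{M^{(j)}y}\bigl(r_j\,\sigma(M^{(j)}y)\bigr).
$$
So the invariant functions $y\mapsto f(r_jy)$ converge to $\phi\circ q$ locally in
measure on $O$.

Apply Lemma \ref{tube} to $O$, and take $l',l''$ as in part (3). For every $r>0$,
each of these invariant functions has the same value at $rP_{l'}u$ and at
$rP_{l''}u$, for almost every $u\in U$. Passing to the limit and using continuity,
$$
\phi(r\,q(P_{l'}u))=\phi(r\,q(P_{l''}u))\qquad\text{for all }r>0,\ u\in U .
$$
Fix $u\in U$. Then $\phi$ is invariant under multiplication by
$$
\frac{q(u)+l''p(u)\,q(z)}{q(u)+l'p(u)\,q(z)} .
$$
This number exceeds $1$, and it tends to $1$ as $l\to\infty$ because $l''-l'\le R$.
Being continuous, $\phi$ is constant. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose that $Z$ contains infinitely many disjoint invariant sets $E_j$ of positive
measure. By Proposition \ref{cones} we may take them to be cones. Proposition
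\ref{large} and invariance give $\lambda(\Omega\setminus E_j)\to0$ along a
subsequence, which is impossible for disjoint sets. So, up to a null set, $Z$ is a
finite union of invariant cones on each of which $T$ is ergodic.

Let $E$ be one of them, and let $O$ be the largest open subset of $X$ with
$\lambda(O\setminus E)=0$. It is a cone. Near an irrational point $T$ is an
invertible linear map, so $Tx\in O$ implies $x\in O$. Hence $T$ maps the cone
$E\setminus O$ into itself. If this cone had positive measure, Proposition
\ref{large} would give a ball almost all of which lies in $E\setminus O$, contrary
to the choice of $O$. So $E$ agrees with $O$ up to a null set. Open sets with null
intersection are disjoint, and the theorem is proved. \qed

\section{Brun algorithm and Schweiger's conjecture}

We return to the sorted maps \eqref{def}. Fix $a$ and $c$, and write $T_b$ and
$Z_b$ to display the dependence on $b$.

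\subsection{Proof of Corollary \ref{decomp}}

For $0\le j\le b-1$, $x'\in Z_{b-j}$ and $0<u[1]\leq\ldots\leq u[j]$, put
$$
\Psi_j(x',u)=\Bigl(x',\ u[1]+\frac{\sigma(x')}{b-j},\ \ldots,\
u[j]+\frac{\sigma(x')}{b-j}\Bigr).
$$
By Lemma \ref{limit} this vector is sorted. The map $\Psi_j$ is linear with
determinant $1$, and
\begin{equation}\label{product}
T_b\Psi_j(x',u)=\Psi_j(T_{b-j}x',u),\qquad\Psi_j(x',u)^\infty=(0,u).
\end{equation}

Let $x$ be irrational, and let $x^\infty$ have $j$ nonzero coordinates. By Lemma
\ref{limit}, $j\le b-1$. From some time on, these $j$ coordinates are reduced at
every step, and the others form an orbit of $T_{b-j}$ that tends to $0$. If $x'$ is
a point of that orbit, the sum of the remaining pivots is $\sigma(x')/(b-j)$. So
the orbit of $x$ enters the image of $\Psi_j$.

Let $\kappa(x)$ be the pair formed by $j$ and the ergodic component of $Z_{b-j}$
that contains $x'$. By Theorem \ref{main} it takes finitely many values. By
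\eqref{product} and Fubini's theorem, an invariant function is almost everywhere a
function of $(u,\kappa)$ on the image of $\Psi_j$. Preimages of null sets are null,
so the corollary follows. \qed

\subsection{Proof of Corollary \ref{schweiger}}

Let $c=a$. The map $T_1$ is the Brun algorithm, and $Z_1$ has full measure by Lemma
\ref{limit}. The projectivized Brun algorithm is ergodic with respect to Lebesgue
measure \cite[p.~50]{sc}. In other words, every invariant cone is null or conull.
By Proposition \ref{cones}, $T_1$ is ergodic.

Let $b\ge2$. For almost every $x$ the limit $x^\infty$ has exactly $b-1$ nonzero
coordinates (\cite{fkn}, \cite[Theorem 1.2]{mn}). So only $j=b-1$ occurs above, and
$\kappa$ is constant.

If $b=2$, then $D$ is the image of $\Psi_1$ up to a null set. By \eqref{product},
every invariant function on $D$ depends only on the number
$$
u=x[a+2]-x[1]-\ldots-x[a+1].
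$$
An invariant function of the projectivized map lifts to such a function that is
also homogeneous of degree $0$. It is therefore constant. \qed

\section{Other subtractive algorithms}\label{other}

We close with some remarks on the case $c<a$.

\subsection{A segment of periodic rays}

Let $g$ be the golden mean and $1/g<r<1$. Two steps of $T_{3,1,2}$ give
$$
(r,1,rg,g)\mapsto(1/g,r,1,rg)\mapsto g^{-1}(r,1,rg,g).
$$
So the projectivized map has a segment of periodic points and is not expanding in
any metric. Along these orbits there are two disjoint closed sets of indices. This
is the behaviour that Claim \ref{c3} excludes in the limit process.

\subsection{Absorbing sets}

The set $A=\{x\in\Lambda_d:\sigma(x)\le b\,x[d]\}$ is called \emph{absorbing} if
almost every orbit enters it. By Lemma \ref{limit}, this happens exactly when $Z$
is null.

If $b\le a+1-c$, then $Z$ is not null. To see this, suppose that
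$x[d]\le x[c]+x[c+b]$, and let $x'=T_{a,b,c}(x)$. The reduced coordinates lie
between $v=x[a+1]-x[c]$ and $x[c+b]$. Hence $x'[c]\ge\min(v,x[c])$ and
$x'[c+b]\ge\max(v,x[c])$, so that
$$
x'[d]\le x[a+1]\le x'[c]+x'[c+b].
$$
The inequality therefore persists along the orbit. It implies $x[d]\le2x[a+1]$, so
by Lemma \ref{limit} the orbit tends to $0$ if $x$ is irrational.

For the remaining parameters Theorem \ref{main} gives a criterion in which no
measure appears.

\begin{cor}\label{absorb}
The set $A$ is absorbing for $T_{a,b,c}$ if and only if every nonempty open cone in
$\Lambda_d$ contains an integer vector whose orbit reaches
$\{\sigma(x)<b\,x[d]\}$.
\end{cor}

\begin{proof}
The map \eqref{def} is continuous, so the points whose orbits reach
$\{\sigma(x)<b\,x[d]\}$ form an open cone. The condition says that this cone is
dense. Its complement agrees with $Z$ up to a null set, and hence with an open set,
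by Theorem \ref{main}. So the complement is null exactly when it has empty
interior.
\end{proof}

\end{document}
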